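# Tracy–Widom to Gaussian crossover in the finite-size fluctuations of the critical temperature of the Sherrington–Kirkpatrick spin glass with heavy-tailed couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting law of the pseudo-critical temperature of the Sherrington–Kirkpatrick model for all symmetric couplings with a finite moment of order larger than two. This temperature is defined as the point where the lowest eigenvalue of the paramagnetic Bethe Hessian is minimal. We prove that its fluctuation is the sum of a Tracy–Widom term of order $N^{-2/3}$ and an independent Gaussian term with an explicit variance. For power-law couplings with tail exponent $\mu$, the threshold is $\mu=8/3$, and not the value $4$ that governs the coupling matrix. Below the threshold the fluctuations are Gaussian and of order $N^{-\mu/4}$.

## I. Introduction

A finite sample of a disordered system has no sharp transition, but one can assign to it a pseudo-critical temperature, which varies from sample to sample. For the Sherrington–Kirkpatrick (SK) model, Castellana and Zarinelli [1] defined it as the temperature at which the paramagnetic state is least stable. They argued, by treating the diagonal of the Hessian of the free energy as independent of the couplings, that for Gaussian disorder it has Tracy–Widom (TW) fluctuations of order $N^{-2/3}$. Numerical studies followed [2,3]. The critical Gibbs measure has since been related rigorously to the spectral edge of the couplings [4].

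The TW law [5] holds for the top eigenvalue of a Wigner matrix if and only if the entries satisfy $y^4\,\mathbb P(|x|>y)\to0$ [6]. For heavier tails that eigenvalue is created by a single large entry [7]. On this basis Ref. [1] asked whether the pseudo-critical temperature also has a threshold in the tail exponent. Crossovers from TW to Gaussian fluctuations are known for sparse matrices [8], and Bao, Lee and Xu [9] found one at exponent $8/3$ for the smallest eigenvalue of sample covariance matrices. These results concern an eigenvalue. The pseudo-critical temperature depends on the *derivative* of an eigenvalue, that is, on the overlap of an eigenvector with a matrix built from the same disorder. The central limit theorems for overlaps in Ref. [10] concern deterministic observables and do not apply.

This work answers the question of Ref. [1] and obtains the limiting law on both sides of the threshold. Strong bonds produce no isolated low eigenvalue, because the reaction term on the diagonal compensates them. They instead add a Gaussian term to the slope of the lowest eigenvalue. The TW law survives if and only if $y^{8/3}\,\mathbb P(|x|>y)\to0$. For Gaussian couplings we also obtain a proof of the formula of Ref. [1] in the Thouless–Anderson–Palmer (TAP) approximation.

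## II. The model

The Hamiltonian is
$$
\mathcal H=-N^{-1/2}\sum_{i<j}x_{ij}S_iS_j,\qquad S_i=\pm1. \tag{1}
$$
The $x_{ij}$ are independent copies of a symmetric variable $x$ with $\mathbb Ex^2=1$ and $\mathbb E|x|^{2+\epsilon}<\infty$ for some $\epsilon\in(0,2]$.

With heavy tails some $x_{ij}/\sqrt N$ are not small, so the Plefka expansion cannot be stopped at second order. Summing all its two-spin terms gives the Bethe free energy [11]. With $t_{ij}=\tanh(\beta x_{ij}/\sqrt N)$, its Hessian at zero magnetization is [12]
$$
H_{ii}=1+\sum_{k\ne i}\frac{t_{ik}^2}{1-t_{ik}^2},\qquad H_{ij}=-\frac{t_{ij}}{1-t_{ij}^2}\quad(i\neq j). \tag{2}
$$
Rigorous studies of this matrix in community detection deal with its negative eigenvalues and their eigenvectors [13]. To second order in the couplings, Eq. (2) is the TAP Hessian of Ref. [1],
$$
H^{\rm TAP}=I-U+D,\qquad U_{ij}=\frac{\beta x_{ij}}{\sqrt N},\qquad D=\operatorname{diag}\Big(\sum_kU_{ik}^2\Big). \tag{3}
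$$

We center the inverse temperature at the solution $\beta_N\to1$ of the stability condition familiar from Lévy glasses [14],
$$
(N-1)\,\mathbb E\tanh^2(\beta_Nx/\sqrt N)=1 . \tag{4}
$$
Write $H(s)$ for the matrix (2) at $\beta=\beta_N(1+s)$, and $\lambda(s)$ for its lowest eigenvalue. Following Ref. [1], the pseudo-critical point is $\beta_c=\beta_N(1+s_c)$, where $s_c$ is any minimizer of $\lambda(s)$ in the critical window $|s|\le N^{-1/3}$.

Set
$$
u=\frac{\beta_Nx}{\sqrt N},\quad t=\tanh u,\quad \dot t=\frac{u}{\cosh^2u},\quad v=\mathbb Et^2,\quad c_0=\frac{\mathbb E\,t\dot t}{v}.
$$
The two scales of the problem are $N^{-2/3}$ and $\sigma_N$, where
$$
\sigma_N^2=\operatorname{Var}(t^2)+\tfrac12\,\mathbb E(\dot t-c_0t)^2,\qquad a_N=N^{-2/3}+\sigma_N . \tag{5}
$$
We denote by $\phi$ a variable such that $-\phi$ has the TW law of the Gaussian Orthogonal Ensemble (GOE), and by $\mathcal N$ an independent standard Gaussian. "With high probability" means with probability tending to one.

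Section III finds the joint law of the lowest eigenvalue and its slope at $s=0$. Section IV controls $\lambda(s)$ throughout the window. Section V derives the law of $\beta_c$, and Section VI discusses it. The technical proofs are in the Appendices.

## III. Finite-size analysis of the Hessian at fixed temperature

Appendix A shows that cutting $|u|$ off at $10\log N$ changes $\lambda(s)$ by at most $N^{-3}$ in the window, with high probability. We make this cut and keep the same notation, so that $(N-1)v=1+O(N^{-2})$.

Since $t^4\le|u|^{2+\epsilon}$, there is a fixed $\gamma\in(0,1/3]$ with
$$
\kappa\equiv N\,\mathbb Et^4\le N^{-\gamma}.
$$
From $|\dot t-t|\lesssim|t|^3$ we get $c_0=1+O(\kappa)$ and $\mathbb E(\dot t-c_0t)^2\lesssim\kappa/N$. Hence
$$
a_N\asymp N^{-2/3}+\sqrt{\kappa/N}. \tag{6}
$$

Let $\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For a bond $e=\{i,j\}$ put $C_e=I+t_e\tau$, regarded as acting on the coordinates $i,j$. Then $H\equiv H(0)=I+\sum_e\Delta_e$, with $\Delta_e=C_e^{-1}-I$. The identities $C\dot\Delta C=-\dot t\tau$ and $C\Delta C=-t\tau-t^2I$ give the derivative in $s$:
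$$
\dot H=cH+dI+A,\qquad A=\sum_eC_e^{-1}(\hat q_eI-\hat y_e\tau)C_e^{-1}, \tag{7}
$$
where
$$
\hat y=\dot t-c_0t,\quad \hat q=\frac{c_0(t^2-v)}{1-v},\quad c=c_0\frac{1+v}{1-v},\quad d=\frac{(N-1)c_0v}{1-v}-c=O(N^{-1}). \tag{8}
$$
The constants are chosen so that $\mathbb E\hat q=\mathbb E\,t\hat y=0$.

We compare $(H,A)$ with a *reference ensemble*, in which $t_e,\hat y_e,\hat q_e$ are replaced by three independent symmetric two-valued variables with the same variances. In that ensemble $H$ is an affine function of a matrix of random signs. Given $H$, the matrix $A$ is linear in further independent signs.

Fix $\delta'=\gamma/10$ and a large multiple $r$ of $4$, and set
$$
\delta=\frac1r\ll\delta',\quad z_0=-N^{-2/3+\delta},\quad h=N^{-1/3+10\delta},\quad \varepsilon=\frac{N^{-2/3-\delta'}}{a_N}. \tag{9}
$$
The notation $f\lessapprox g$ means $f\le C_rN^{C\delta}g$ with $C$ an absolute constant. Put
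$$
B=\varepsilon A,\qquad G=(H-z_0)^{-1},\qquad G'=-GBG .
$$

To count eigenvalues below $E_N=EN^{-2/3}$, with $E$ fixed, we use a smoothed step function as in Ref. [15]. Let $\Theta_0$ be continuous, zero outside $[4z_0,E_N]$, linear on $[4z_0,2z_0]$, and equal to $\lambda-E_N$ on $[2z_0,E_N]$. Let $\Theta$ be its convolution with the probability density proportional to $(\lambda^2+\eta^2)^{-r}$, where $\eta=N^{-2/3-2\delta}$. With $\theta=d\Theta/d\lambda$, define
$$
X=\operatorname{Tr}\theta(H),\qquad Z=a_N^{-1}\operatorname{Tr}\,[\theta(H)A]. \tag{10}
$$
Finally let $w(s)^2=(N-1)\,\mathbb E\tanh^2((1+s)u)$, so that $w(s)=1+c_0s+O(s^2+N^{-2})$.

Appendix B proves three statements.

**(P1)** With high probability in both ensembles, $H\succ z_0$, $\max_k(G^2)_{kk}\lessapprox N^{1/3}$, and $\|G'\|_F\lessapprox N^{2/3}$.

**(P2)** With high probability, $\lambda(s)>(w(s)-1)^2+z_0$ for $s=\pm h$.

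**(P3)** Take the pairs $(X,Z)$ for finitely many values of $E$, and any smooth function $f$ of them that is bounded together with its derivatives. Then $\mathbb Ef$ differs by $o(1)$ between the two ensembles.

We now extract the lowest eigenvalue. For $\lambda>z_0$ and $|\lambda-E_N|\ge N^{-2/3-\delta}$, the decay of the kernel gives
$$
|\theta(\lambda)-\mathbf 1(\lambda\le E_N)|\lesssim N^{-1}z_0^4(\lambda-z_0)^{-4}. \tag{11}
$$
Closer to $E_N$, $\theta$ lies in $[0,1]$ up to the same error. Let $\lambda_a,\psi_a$ be the eigenvalues and eigenvectors of $H$, in increasing order. By (P1) and Cauchy–Schwarz,
$$
z_0^4\operatorname{Tr}G^4\lessapprox1,\qquad \frac{z_0^4}{a_N}\sum_a\frac{|\psi_a^TA\psi_a|}{(\lambda_a-z_0)^4}\le N^{2/3+\delta'}z_0^4\,\|G'\|_F\operatorname{Tr}G^2\lessapprox N^{\delta'}.
$$
The errors (11) therefore sum to $o(1)$ in both $X$ and $Z$. In particular $X$ lies, up to $o(1)$, between the numbers of eigenvalues below $E_N\mp N^{-2/3-\delta}$.

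In the reference ensemble, any fixed number of the lowest $N^{2/3}\lambda_a$ converge jointly to the GOE edge limit (Appendix C). The limiting points are distinct, have continuous laws and tend to infinity. By (P3) the same convergence holds in the SK model.

Consequently, with high probability no eigenvalue is within $N^{-2/3-\delta}$ of $E_N$. Up to $o(1)$, $X$ is then the number of $\lambda_a\le E_N$, and $Z$ is the sum of the corresponding $\psi_a^TA\psi_a/a_N$. Take a long and fine grid of values of $E$. With probability arbitrarily close to one, the first grid point with a nonzero count has count one. It locates $\lambda\equiv\lambda_1$, and $Z$ there gives the overlap of $\psi\equiv\psi_1$. Thus $(N^{2/3}\lambda,\ \psi^TA\psi/a_N)$ has the same limit laws in the two ensembles.

In the reference ensemble, given $H$, the overlap $\psi^TA\psi$ is a weighted sum of independent signs. Appendix C shows that $\|\psi\|_\infty\lessapprox N^{-1/2}$ and $N\sum_i\psi_i^4\to3$ in probability. Each term is then $\lessapprox a_N/N$. Since $C_e=I+O(N^{-1/2})$, the variance is, up to $o(a_N^2)$,
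$$
\sum_{i<j}\big[\mathbb E\hat q^2(\psi_i^2+\psi_j^2)^2+4\,\mathbb E\hat y^2\,\psi_i^2\psi_j^2\big]=(1+o(1))(4\,\mathbb E\hat q^2+2\,\mathbb E\hat y^2)=(4+o(1))\sigma_N^2 . \tag{12}
$$
We apply the central limit theorem conditionally on $H$. Along any subsequence on which $\sigma_N/a_N\to\pi\in[0,1]$, we obtain for the SK model
$$
\big(N^{2/3}\lambda,\ \psi^TA\psi/a_N\big)\Longrightarrow(\phi,\ 2\pi\,\mathcal N). \tag{13}
$$
Here and below $\pi$ denotes this limiting ratio. We have also shown that, with high probability,
$$
|\lambda|\le|z_0|/2,\qquad \lambda_2-\lambda_1\ge N^{-2\delta}|z_0| . \tag{14}
$$

Heavy tails thus leave the law of the lowest eigenvalue unchanged. They act on its slope.

## IV. Finite-size analysis of the Hessian in the critical window

In this Section we show that $\lambda(s)$ is a parabola to the accuracy needed to locate its minimum. All bounds hold with high probability. Let $M=H-z_0$. By Eq. (14), $|z_0|I\preceq2M$.

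We first bound the second derivative. Call a bond large if $|u|>N^{-\gamma/8}$, and let $V$ be the set of endpoints of large bonds. The mean number of large bonds at a site is $O(N^{-\gamma/2})$. Hence $|V|\le N^{1-\gamma/3}$, and no site has more than $\log N$ large bonds. Write $H=H_{\rm s}+H_{\rm l}$, where $H_{\rm l}$ is the sum of $\Delta_e$ over large bonds.

The scalar and matrix Bernstein inequalities [16] give $\|H_{\rm s}\|\lesssim\log N$. They also show that at every site the sum of $u^2$ over the remaining bonds is $1+O(N^{-\gamma/8})$. For $|s|\le h$,
$$
\ddot\Delta_e(s)=2u^2\big[\cosh(2(1+s)u)\,I-\sinh(2(1+s)u)\,\tau\big].
$$
Bounding row sums gives $\|\ddot H_{\rm s}-2I\|\lesssim N^{-\gamma/8}$. For large bonds, comparing eigenvalues gives $0\preceq\ddot\Delta_e\preceq C\log^2\!N\,(\Delta_e+I_e)$, with $I_e$ the identity on the two endpoints.

Let $m$ be a vector and $m_V$ its restriction to $V$. We have
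$$
m^TH_{\rm l}m=m_V^TMm-m_V^T(H_{\rm s}-z_0)m .
$$
Use $2m_V^TMm\le m_V^TMm_V+m^TMm$ and $m_V^TMm_V\le m^TH_{\rm l}m+C\log N\,|m_V|^2$. It follows that
$$
m^TH_{\rm l}m\le m^TMm+C\log N\,|m_V|\,|m| .
$$
Moreover $|m|^2\le2|z_0|^{-1}m^TMm$, and (P1) gives
$$
|m_V|^2\le\Big(\sum_{k\in V}(G^2)_{kk}\Big)^{1/2}m^TMm\lessapprox N^{2/3-\gamma/6}\,m^TMm .
$$
Collecting these bounds and using Eq. (7), we find for $|s|\le h$
$$
H(s)=(1+cs)H+(ds+s^2)I+sA+s^2\mathcal E(s),\qquad \pm\mathcal E(s)\preceq N^{2/3-\gamma/20}M . \tag{15}
$$

Next we bound $A$. At $s=\pm h$ we have $(w-1)^2=h^2+O(|z_0|)$. Inserting (P2) in Eq. (15), the terms $h^2I$ cancel and we obtain
$$
\pm hA\preceq CM . \tag{16}
$$

We need one elementary perturbation bound. Assume Eq. (14), and let $W$ be symmetric with $\pm W\preceq\vartheta M$ and $\vartheta\le N^{-3\delta}$. Then the lowest eigenvalue of $H+W$ and its eigenvector are
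$$
\lambda+\psi^TW\psi+O(\vartheta^2N^{2\delta}|z_0|),\qquad \psi+O(\vartheta N^{2\delta}). \tag{17}
$$
To see this, let $m$ be a unit vector, $m_\perp$ its part orthogonal to $\psi$, and $Q=m_\perp^T(H-\lambda)m_\perp$. Equation (14) gives $m_\perp^TMm_\perp\le3N^{2\delta}Q$ and $|m_\perp|^2\le N^{2\delta}Q/|z_0|$. Therefore
$$
m^T(H+W)m-\lambda-\psi^TW\psi\ \ge\ \tfrac12Q-C\vartheta\,(N^{2\delta}|z_0|Q)^{1/2}.
$$
For the minimizing $m$ the left side is nonpositive, so $Q\lesssim\vartheta^2N^{2\delta}|z_0|$. This proves Eq. (17).

For $|s|\le N^{-1/3}$, apply Eq. (17) to $W=(sA+s^2\mathcal E)/(1+cs)$, with $\vartheta=C|s|/h$. The error is $O(s^2N^{-17\delta})$, and $\psi^T\mathcal E\psi=o(1)$. Hence, uniformly in the window,
$$
\lambda(s)=\lambda+s\dot\lambda+s^2(1+o(1)),\qquad \dot\lambda=c\lambda+\psi^TA\psi+d . \tag{18}
$$

## V. Finite-size fluctuations of the critical temperature

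Let $s_0=-\dot\lambda/2$. By Eq. (13), $s_0/a_N$ is tight, so $s_0$ lies in the window with high probability. The inequality $\lambda(s_c)\le\lambda(s_0)$, Eq. (18) and the cutoff error of Appendix A give
$$
(s_c-s_0)^2\le o(1)\,(s_c^2+s_0^2)+2N^{-3}.
$$
Thus $(s_c-s_0)/a_N\to0$ in probability. Since $c\to1$ and $d=o(a_N)$, Eq. (13) yields the main result.

**Theorem.** *Let $x$ be symmetric, with unit variance and a finite moment of order $2+\epsilon$. Along every subsequence on which $\sigma_N/a_N\to\pi$,*
$$
\Big(N^{2/3}\lambda(0),\ \frac{\beta_c/\beta_N-1}{a_N}\Big)\Longrightarrow\Big(\phi,\ -\frac{1-\pi}{2}\,\phi+\pi\,\mathcal N\Big). \tag{19}
$$

In other words, to leading order and in distribution,
$$
\frac{\beta_c}{\beta_N}\simeq1-\frac{\phi}{2N^{2/3}}+\sigma_N\,\mathcal N . \tag{20}
$$
The convergence is joint, so one may also restrict to the samples with $\phi>0$, as is done in Ref. [1].

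The theorem gives a sharp criterion:
$$
N^{2/3}\Big(\frac{\beta_c}{\beta_N}-1\Big)\Longrightarrow-\frac\phi2\qquad\text{if and only if}\qquad y^{8/3}\,\mathbb P(|x|>y)\to0 . \tag{21}
$$
Indeed, suppose that $N^{2/3}\sigma_N$ does not tend to zero. Along a subsequence the left side is then either not tight or converges to a law of larger variance. So the convergence in Eq. (21) is equivalent to $\sigma_N=o(N^{-2/3})$, that is, to $\mathbb Et^4=o(N^{-4/3})$. Now
$$
\mathbb Et^4\asymp\mathbb E\min(x^4/N^2,1)=4N^{-2}\int_0^{\sqrt N}y^3\,\mathbb P(|x|>y)\,dy\ \ge\ \mathbb P(|x|>\sqrt N),
$$
which proves both implications.

For a power law $\mathbb P(|x|>y)\sim C_0y^{-\mu}$ with $2<\mu<4$, integration by parts and dominated convergence in Eq. (5) give $\sigma_N\sim\Sigma_\mu N^{-\mu/4}$, where
$$
\Sigma_\mu^2=C_0\,\mu\int_0^\infty\Big[\tanh^4u+\frac12\Big(\frac{u}{\cosh^2u}-\tanh u\Big)^2\Big]\frac{du}{u^{1+\mu}} . \tag{22}
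$$
Together with Eq. (21), this gives three regimes:

| Tail exponent | Scale of $\beta_c/\beta_N-1$ | Limit |
|---|---|---|
| $\mu>8/3$ | $N^{-2/3}$ | $-\phi/2$ |
| $\mu=8/3$ | $N^{-2/3}$ | $-\phi/2+\Sigma_{8/3}\,\mathcal N$ |
| $2<\mu<8/3$ | $N^{-\mu/4}$ | $\Sigma_\mu\,\mathcal N$ |

For Gaussian couplings, $\beta_N=1+O(N^{-1})$ and $\sigma_N=O(N^{-1})$, and the result extends to the TAP Hessian. Evaluate Eq. (3) at $\beta_N$. Then exactly
$$
H^{\rm TAP}(s)=(1+s)\big[H^{\rm TAP}+s(D-I)\big]+s^2I .
$$
Bernstein's inequalities give $\|H^{\rm TAP}-H\|+\|A-(D-I)\|\lessapprox N^{-1}$ and $\|D-I\|\lessapprox N^{-1/2}$. Apply Eq. (17) first to $H^{\rm TAP}-H$ and then to $s(D-I)$. This gives Eq. (18) for $H^{\rm TAP}(s)$, with a slope that differs from $\dot\lambda$ by $\lessapprox N^{-5/6}$. The formula $\beta_c\simeq1-\phi/(2N^{2/3})$ of Ref. [1] follows.

## VI. Discussion and conclusions

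We have found the law of the pseudo-critical temperature for all symmetric couplings with $2+\epsilon$ moments. The exponent $4$ plays no role in it. A bond of any strength gives a block $C_e^{-1}$ with eigenvalues $1/(1\pm t)>1/2$, so it cannot destabilize the paramagnetic state by itself. There are about $N^{2-\mu/2}$ bonds of order one, and each changes the slope $\dot\lambda$ by an amount of order $1/N$. Their sum fluctuates on the scale $N^{-\mu/4}$, which overtakes $N^{-2/3}$ at $\mu=8/3$.

The result concerns the Bethe Hessian and, for Gaussian couplings, the TAP Hessian. We have not treated the loop terms of the Plefka expansion considered in Ref. [1]. Nor does the result apply to pseudo-critical temperatures defined from Gibbs averages, for which a width $N^{-1/3}$ was reported [3].

The proof uses $\kappa\to0$ in an essential way. For Lévy glasses with $\mu<2$, $\kappa$ is of order one. Equation (6) then suggests fluctuations of order $N^{-1/2}$, which we leave open.

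## Appendix A: Removal of very strong bonds

Since $N\,\mathbb P(|u|>1)\lesssim\kappa\to0$, the expected number of cycles made of bonds with $|u|>1$ tends to zero. With high probability these bonds form a forest.

For such a bond, $\Delta_e(s)$ has eigenvalues $(e^{\pm2(1+s)|u|}-1)/2$. Separating the positive ones, write $H(s)=H_0+L\Lambda L^T$. Here $\Lambda$ is diagonal, the columns of $L$ are $(\mathbf e_i-\operatorname{sgn}(u_{ij})\mathbf e_j)/\sqrt2$, and $\|H_0\|\lesssim N$. Solving $Lp=f$ from the leaves of the forest shows that the least singular value of $L$ is at least $1/(2N)$.

Let bars denote the quantities with $|u|$ cut off at $10\log N$. For $|s|\le N^{-1/3}$,
$$
\Lambda\succeq\bar\Lambda,\qquad \|H_0-\bar H_0\|\lesssim N^{-18},\qquad \|\Lambda^{-1}-\bar\Lambda^{-1}\|\lesssim N^{-19}.
$$
Hence $\lambda\ge\bar\lambda-O(N^{-18})$.

For the converse, let $\bar\psi$ be the lowest eigenvector of $\bar H$ and put $p=\bar\Lambda L^T\bar\psi$. Since $L^T$ has a kernel, $|\bar\lambda|\lesssim N$. The equation $Lp=(\bar\lambda-\bar H_0)\bar\psi$ then gives $|p|\lesssim N^2$. There is therefore a vector $m$ with $L^Tm=\Lambda^{-1}p$ and $|m-\bar\psi|\lesssim N^{-16}$. For this vector,
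$$
m^THm=m^TH_0m+p^T\Lambda^{-1}p\le\bar\lambda+O(N^{-15}).
$$
Thus $|\lambda-\bar\lambda|\le N^{-3}$. The cut changes $t$ and $\dot t$ by $O(N^{-19})$, so its effect on Eqs. (4) and (5) is negligible.

## Appendix B: Proof of the comparison with the reference ensemble

We replace bonds one at a time, as in Refs. [15,17], along the mixture interpolation of Ref. [18]. The required bounds on the resolvent are built into a nonnegative observable, so no local law for the heavy-tailed matrix is assumed.

### 1. Adding one bond

A bond carries the variable $\omega=(t,y,q)=(t,\varepsilon\hat y,\varepsilon\hat q)$. Put $|\omega|=|t|+|y|+|q/\varepsilon|^{1/2}$. In both ensembles,
$$
|\omega|\lesssim1,\qquad\mathbb E|\omega|^4\lesssim\frac\kappa N,\qquad \mathbb E(y^2+q^2)\lesssim\frac{\varepsilon^2\kappa}N,\qquad \varepsilon^2\kappa\lesssim N^{-1/3-2\delta'} . \tag{B1}
$$
Give $t,y$ degree one and $q$ degree two. Both laws are invariant under $(t,y)\to(-t,-y)$. By Eq. (8), they give the same expectation to $q^2$ and to every monomial of degree at most three.

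For (P1) and (P3) the spectral parameter is $z=z_0$. For (P2) we run the same argument with $t=\tanh((1\pm h)u)$, $y=q=0$, $z=(w-1)^2+z_0$ and $f=1$.

Consider a configuration without the bond $e=\{i,j\}$. Let $P$ be the $N\times2$ matrix selecting $i,j$. Put $\Xi=G-I$ and $\Xi_e=P^T\Xi P$. Because
$$
I+\Delta_e(I+\Xi_e)=C_e^{-1}(I-t\tau\Xi_e),
$$
the Woodbury formula shows that inserting the bond changes $G$ by
$$
GPTP^TG,\qquad T=(I-t\tau\Xi_e)^{-1}t\tau=\frac{1}{\det(I-t\tau\Xi_e)}\begin{pmatrix}t^2\Xi_{jj}&t-t^2\Xi_{ij}\\ t-t^2\Xi_{ij}&t^2\Xi_{ii}\end{pmatrix}. \tag{B2}
$$
If $|t|\,\|\Xi_e\|<1$, positivity of $H-z$ is preserved, since the determinant does not vanish as $t$ grows from zero.

A prime denotes the derivative in the direction $B$. The change of $G'$ follows from Eq. (B2) by the product rule, with
$$
T'=(I-t\tau\Xi_e)^{-1}(y\tau-qI)(I-t\Xi_e\tau)^{-1}+T\,(P^TG'P)\,T . \tag{B3}
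$$
The same formulas hold for $G(\zeta)=(H-\zeta)^{-1}$.

### 2. The cutoff

Define the norm
$$
\|m\|_*=\Big[\sum_lm_l^4+N^{-2/3}\Big(\sum_lm_l^2\Big)^2\Big]^{1/4},
$$
and let $n_k,n_k'$ be the norms of the $k$-th rows of $G,G'$. Set
$$
Y=N^{-2}\sum_kn_k^{r^2}+N^{-2}\sum_k(n'_k)^r+\sum_k\Xi_{kk}^4+N^{-1/3-25\delta}\sum_k\Xi_{kk}^2+N^{-2/3}\sum_k(G'_{kk})^2, \tag{B4}
$$
with $Y=\infty$ unless $H\succ z$. If $Y\le3$, then $|G_{kl}|\le3$, $n_k^r\lessapprox1$ and $n'_k\lessapprox1$, and the bounds in (P1) hold. Appendix C shows that $Y\to0$ in probability in the reference ensemble.

Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ below $1/2$ and to $0$ above $1$. For $0\le f\le1$ as in (P3), put $F=f\chi(Y)$. We shall prove
$$
\mathbb E_{\rm SK}F\ge\mathbb E_{\rm ref}F-o(1). \tag{B5}
$$
Taking $f=1$ gives (P1) and (P2). Applying Eq. (B5) to $f$ and to $1-f$ gives (P3).

Draw each bond independently from the SK law with probability $\varrho$, and from the reference law otherwise. Then $\partial_\varrho\mathbb EF=\sum_e\mathbb E\mathcal D_e$. Here $\mathcal D_e$ is the difference between the two averages of $F$ over a fresh variable $\omega$ placed at $e$. It does not depend on the original variable at $e$.

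Call a variable *small* if $|t|+|y|+|q|\le CN^{-1/2}$. Reference variables are always small, and SK variables are small with probability at least $1/2$. Adding or removing a small bond when $Y\le3$ preserves positivity. By the resolvent identity, it changes the entries and row norms of $G$ and $G'$, and the $\ell^2$ norms of their diagonals, by $\lessapprox N^{-1/2}$. It therefore changes $Y$ by $o(1)$.

Suppose the original variable at $e$ is small. If $Y>2$, then $F$ vanishes after any reference variable is placed at $e$, and so $\mathcal D_e\ge0$. By independence,
$$
\sum_e\mathbb E(\mathcal D_e)_-\le2\,\mathbb E\Big[\mathbf 1(Y\le2)\sum_{e\ \rm small}(\mathcal D_e)_-\Big]. \tag{B6}
$$
It suffices to bound the last sum for a fixed configuration with $Y\le2$.

### 3. Bounds on the matrix elements

The smoothing kernel is a rational function. Applying Cauchy's formula on circles of radius $\eta/2$ around its poles gives
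$$
X=\int\nu(d\zeta)\operatorname{Tr}G(\zeta),\qquad Z=N^{\delta'}\int\tilde\nu(d\zeta)\operatorname{Tr}G'(\zeta). \tag{B7}
$$
The measures have total variation $\lessapprox N^{-2/3}$, and they are supported where $|\zeta|\lesssim|z_0|$ and $|\operatorname{Im}\zeta|\ge\eta/2$.

For such $\zeta$, the matrix $K=(H-z_0)G(\zeta)=I+(\zeta-z_0)G(\zeta)$ has norm $\lessapprox1$. So does $K'=(\zeta-z_0)KG'K$. Moreover
$$
G(\zeta)=G+(\zeta-z_0)GKG,\qquad G(\zeta)^2=GK^2G .
$$
Hence the entries of $G(\zeta)-G$ and $G'(\zeta)-G'$ are $\lessapprox N^{-1/3}$. Those of $G(\zeta)^2$ and of its derivative are $\lessapprox N^{1/3}$.

Let $\rho=N^{-1/3+C\delta}$ with $C$ large enough, and define from the fixed configuration
$$
g_{kl}=|G_{kl}|+\rho,\qquad g'_{kl}=|G'_{kl}|+\rho,\qquad \xi_k=|\Xi_{kk}|+\rho .
$$
These numbers bound the corresponding entries after any one small bond is removed, both at $z$ and at $\zeta$. For $e=\{i,j\}$ set
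$$
\alpha=\xi_i+\xi_j+g_{ij},\quad \alpha'=g'_{ii}+g'_{jj}+g'_{ij},\quad \Gamma_k=g_{ki}+g_{kj},\quad \Gamma'_k=g'_{ki}+g'_{kj},
$$
and write $\langle\cdot\rangle=N^{-1}\sum_e(\cdot)$. Equation (B4) gives $\alpha,\Gamma_k\lesssim1$ and $\alpha'\lessapprox1$. It also gives, for every $k$,
$$
\langle\alpha^4+\Gamma_k^4+\Gamma_k'^4\rangle+\sum_l(\Gamma_l^4+\Gamma_l'^4)\lessapprox1,\qquad \langle\alpha^2+\Gamma_k^2\rangle\lessapprox N^{1/3},\qquad \langle\alpha'^2+\alpha'^4\rangle\lessapprox N^{2/3}. \tag{B8}
$$

### 4. Expansion in the bond variable

For $|t|\alpha\le1/4$, we expand each quantity $Q$ around the configuration without $e$:
$$
Q(\omega)=Q+Q_1+Q_2+Q_3+Q_4,\qquad \|Q_p\|\le b_p|\omega|^p .
$$
For $p\le3$, $Q_p$ is a homogeneous polynomial of degree $p$, and $Q_4$ is the remainder. Define
$$
R(Q)=b_1^4+b_2^2+b_3^{4/3}+b_4 .
$$
By Eqs. (B2) and (B3), $T$ has $b_p\lesssim\alpha^{p-1}$. The matrix $T'$ has $b_1\lesssim1$, and $b_p\lesssim(\alpha+\alpha'+\varepsilon)\alpha^{p-2}$ for $p\ge2$. We use three rules.

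(a) If $b_p\le b\,\alpha^{p-2}$ for $p=2,3,4$, Young's inequality gives $R\lesssim b_1^4+b^2+\alpha^4$.

(b) If $Q$ is a Euclidean vector with $|Q|,b_p\lesssim1$, expanding the square gives $R(|Q|^2)\lesssim R(Q)$.

(c) Let $\|\cdot\|$ be a multiple of $\|\cdot\|_*$ or of the absolute value, let $L$ be a multiple of four, and suppose $\sum_k\|Q^k\|^L\lesssim1$. Then
$$
R\Big(\sum_k\|Q^k\|^L\Big)\lesssim\sum_k\sum_{p=1}^4\Big(\|Q^k\|^{L-4/p}\,b_{k,p}^{4/p}+b_{k,p}^L\Big). \tag{B9}
$$

To prove (c), note that $\|\cdot\|^L$ is a polynomial. Its expansion produces terms bounded by $\|Q^k\|^{L-\sum l_p}\prod_pb_{k,p}^{l_p}$, of degree $\sum_ppl_p$. If the degree is at least four, $(l_p)$ lies in the convex hull of the points with a single nonzero coordinate, equal to $4/p$ or $L$. The arithmetic–geometric mean inequality then applies. If the degree is $j\le3$, the term is at most $\|Q^k\|^L\big[\sum_p(b_{k,p}/\|Q^k\|)^{1/p}\big]^j$. Hölder's inequality in $k$, with weights $\|Q^k\|^L$, finishes the proof.

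We now go through the terms of $Y$, and then $X$ and $Z$. Put $n_e=1+n_i+n_j$ and $n'_e=1+n'_i+n'_j$.

*Rows of $G$.* Row $k$ has $b_p\lesssim n_e\Gamma_k\alpha^{p-1}$. Hence $b_p^{4/p}\lessapprox\Gamma_k^4+\alpha^4$ and $\sum_kb_p^{r^2}\lessapprox n_e^{r^2}$. By Eqs. (B8) and (B9), the first term of $Y$ has $\langle R\rangle\lessapprox1$.

*Diagonal of $G$.* The entry $\Xi_{kk}$ has $b_1\lesssim g_{ki}g_{kj}$, and $b_p\lesssim\Gamma_k^2\alpha^{p-1}$ for $p\ge2$. With $L=4$, the right side of Eq. (B9) is at most a constant times
$$
\sum_k\big(g_{ki}^4g_{kj}^4+\Gamma_k^4\xi_k^4+\Gamma_k^4\alpha^4+\xi_k^4\alpha^4\big).
$$
Its average $\langle\cdot\rangle$ is $\lessapprox1$, which settles the third term of $Y$.

For the fourth term, the vector $(N^{-1/6}\Xi_{kk})_k$ has
$$
b_1^4\lessapprox N^{-2/3}\sum_kg_{ki}^2g_{kj}^2,\qquad b_p\lessapprox N^{-1/6}\alpha^{p-1}.
$$
Rules (a) and (b) again give $\langle R\rangle\lessapprox1$.

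*Rows of $G'$.* In the last term of Eq. (B3) we use the explicit entries of $T$. In particular, $T_{ii}$ carries a factor $t^2\Xi_{jj}$. Row $k$ then has
$$
b_p\lesssim(n_e\Gamma'_k+n_e\Gamma_k+n'_e\Gamma_k)\alpha^{p-1}+n_e(\varepsilon\Gamma_k+\Omega_k)\alpha^{p-2}\mathbf 1_{p\ge2}+n_e\tilde\Omega_k\alpha^{p-3}\mathbf 1_{p\ge3},
$$
where
$$
\Omega_k=g_{ki}(g'_{jj}+g'_{ij})+g_{kj}(g'_{ii}+g'_{ij}),\qquad \tilde\Omega_k=(g_{ki}\xi_j+g_{kj}\xi_i)\,\alpha' .
$$
Summing over $j$ and then over $i$ gives $\langle\Omega_k^2\rangle\lessapprox N^{-1}N^{2/3}N^{1/3}=1$. By Hölder's inequality,
$$
\langle\tilde\Omega_k^{4/3}\rangle\le\big\langle(g_{ki}\xi_j+g_{kj}\xi_i)^2\big\rangle^{2/3}\langle\alpha'^4\rangle^{1/3}\lessapprox N^{-2/9}N^{2/9}=1 .
$$
Thus $\langle b_p^{4/p}\rangle\lessapprox1+\varepsilon^2N^{1/3}$ for every $k$. Also $\sum_kb_p^r\lessapprox(n'_e)^r$, because $\alpha'\lesssim n_e'$ and $n_e^r\lessapprox1$. By Eq. (B9), the second term of $Y$ has $\langle R\rangle\lessapprox1+\varepsilon^2N^{1/3}$.

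*Diagonal of $G'$, and the traces.* The change of $\operatorname{Tr}G(\zeta)$ is $\operatorname{Tr}[T(\zeta)P^TG(\zeta)^2P]$. Each of $X$, $N^{-\delta'}Z$ and the Euclidean vector $(N^{-1/3}G'_{kk})_k$ therefore has
$$
b_1\lessapprox\rho,\qquad b_p\lessapprox\rho\,(\alpha+\alpha'+\varepsilon)\,\alpha^{p-2}\quad(p\ge2). \tag{B10}
$$
Rules (a) and (b) give $\langle R\rangle\lessapprox1+\varepsilon^2N^{1/3}$ for $X$ and for the last term of $Y$.

By Eq. (B1), all the quantities treated so far satisfy $\kappa\langle R\rangle\lessapprox N^{-2\delta'}$.

For $Z$ we set aside the term $\iota$ of degree two that is proportional to $q$. This term contributes to the Gaussian fluctuation and is not negligible. It satisfies $|\iota|\lessapprox N^{\delta'}\rho|q|$, so that
$$
|\iota|\lessapprox\rho,\qquad \sum_e\mathbb E\iota^2\lessapprox1 . \tag{B11}
$$
The terms of $Z$ without $q$ contribute $\lessapprox\kappa N^{4\delta'}$ to $\kappa\langle R\rangle$. The remaining terms have $b_p\lessapprox b\,\alpha^{p-2}$ for $p=3,4$, with $b=\varepsilon N^{\delta'}\rho$. Since $\kappa\langle b^2\rangle\lessapprox1$ and $\kappa\langle\alpha^4\rangle\lessapprox\kappa$, Hölder's inequality bounds their contribution by $\lessapprox\kappa^{1/3}$.

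Let $R_e$ be $\alpha^4$ plus the sum of $R$ over $Y$, the $X$'s and the $(Z-\iota)$'s. We have proved
$$
\sum_eR_e\,\mathbb E|\omega|^4\lesssim\kappa\langle R_e\rangle\lessapprox N^{-2\delta'} . \tag{B12}
$$

### 5. Conclusion of the proof

The observable $F$ is a smooth function of $X,Z,Y$ with bounded derivatives. Expand it to second order in $\iota$. In the other increments, expand the three resulting coefficients to degrees three, one and zero, respectively. For $|t|\alpha\le1/4$ this gives
$$
|F(\omega)-\Pi(\omega)|\lesssim|\omega|^4R_e+|\iota|\,|\omega|^2R_e^{1/2}+|\iota|^{8/3}. \tag{B13}
$$
Here $\Pi$ is a combination of $q^2$ and of monomials of degree at most three, with coefficients independent of $\omega$. When $|\omega|^4R_e\le1$, Eq. (B13) is Taylor's formula, since the increment of degree $p$ is at most $(|\omega|R_e^{1/4})^p$. Otherwise it holds because $F$ is bounded and $|\Pi|\lesssim1+|\omega|^4R_e$.

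Reference variables always satisfy $|t|\alpha\le1/4$. If an SK variable violates this condition, then $|\omega|^4R_e\gtrsim1$, and
$$
F(\omega)\ge0\ge\Pi(\omega)-C|\omega|^4R_e .
$$
So the lower bound on $F$ implied by Eq. (B13) holds for every $\omega$.

The expectations of $\Pi$ under the two laws cancel. Equations (B11) and (B12), with Cauchy–Schwarz, bound the sum in Eq. (B6) by $\lessapprox N^{-\delta'}$, uniformly in $\varrho$. For $r$ large this tends to zero. Integration over $\varrho\in[0,1]$ proves Eq. (B5).

## Appendix C: Spectral properties of the reference ensemble

Let $\mathsf S$ be a symmetric matrix of independent signs with zero diagonal, and put $\mathsf W=\mathsf S/\sqrt{N-1}$. In the reference ensemble
$$
H=\big(1+w^2+O(N^{-1})\big)I-\big(w+O(N^{-1})\big)\mathsf W,
$$
where both coefficients are deterministic. We use three published results.

1. The largest eigenvalues of $\mathsf W$, centered at $2$ and multiplied by $N^{2/3}$, have the same joint limit as those of the GOE [19].

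2. Let $\mathsf W$ be a Wigner matrix with bounded rescaled entries, with or without a diagonal. Up to powers of $N^{o(1)}$ and with high probability, $\|\mathsf W\|\le2+N^{-2/3}$ and all eigenvector entries are at most $N^{-1/2}$. In the same sense, the entries of $(\mathsf W-\zeta)^{-1}-m_{\rm sc}(\zeta)I$ are at most
$$
\sqrt{\frac{\operatorname{Im}m_{\rm sc}}{N\operatorname{Im}\zeta}}+\frac1{N\operatorname{Im}\zeta},
$$
where $m_{\rm sc}$ is the Stieltjes transform of the semicircle law [15].

3. For a symmetric matrix of independent signs, diagonal included, any fixed number of entries of the top eigenvector, multiplied by $\sqrt N$, converge in moments and up to sign to independent standard Gaussians [20].

The first result gives the edge limit used in Section III, and Eq. (14) for the reference ensemble.

We next show that $Y\to0$. The point $z$ corresponds to the spectral parameter $2+(1+o(1))|z_0|$ for $\mathsf W$, so $H-z\succeq|z_0|/2$. Apply the second result at $z+i|z_0|$. It gives
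$$
(G^2)_{kk}\lesssim\frac{\operatorname{Im}G_{kk}(z+i|z_0|)}{|z_0|}\lesssim N^{1/3-\delta/2}.
$$
Moving back to the real point $z$ therefore changes each entry by $O(N^{-1/3+\delta/2})$. It follows that
$$
|G_{kl}|\lesssim N^{-1/3+\delta}\quad(k\ne l),\qquad |\Xi_{kk}|\lesssim N^{-1/3+10\delta},\qquad n_k\le2 .
$$
Given $H$, the entry $G'_{kl}$ is a weighted sum of independent signs. Its variance is at most a constant times
$$
\frac{\varepsilon^2\kappa}{N}\sum_{i<j}(G_{ki}^2+G_{kj}^2)(G_{li}^2+G_{lj}^2)\lessapprox N^{-2\delta'}\big(N^{-2/3}+N^{-1/3}\mathbf 1_{k=l}\big).
$$
By Hoeffding's inequality, $n_k'\le1$ for all $k$ and $\sum_k(G'_{kk})^2\lessapprox N^{2/3-2\delta'}$, with high probability. Every term in Eq. (B4) thus tends to zero.

It remains to compute $N\sum_i\psi_i^4$. Add independent signs on the diagonal of $\mathsf S$, and let $\tilde\psi$ be the new top eigenvector. The third result and exchangeability give $N\sum_i\tilde\psi_i^4\to3$ in $L^2$.

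This modification adds to $H$ a diagonal matrix $W$ of signs times a constant of order $N^{-1/2}$. The matrix $G^{1/2}WG^{1/2}$ is a Rademacher series with variance parameter $O(\|G\|/N)$. By Ref. [16] its norm is $\lessapprox N^{-1/6}$ with high probability. Equation (17) then gives $|\tilde\psi-\psi|\lessapprox N^{-1/6}$. Both vectors have entries $\lessapprox N^{-1/2}$, so
$$
N\Big|\sum_i\tilde\psi_i^4-\sum_i\psi_i^4\Big|\lessapprox|\tilde\psi-\psi|\lessapprox N^{-1/6}.
$$
Hence $N\sum_i\psi_i^4\to3$ in probability, as used in Eq. (12).
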